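\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{parn}[thm]{}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{A Torelli theorem for $\A^1$-bundles over punctured planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the total spaces of all $\A^1$-bundles over the complex affine plane with finitely many points removed, both as abstract varieties and as complex manifolds. More precisely, we determine which isomorphisms of third homology groups are induced by isomorphisms of either kind. For affine total spaces, the only holomorphic obstruction comes from Lagrangian spheres, and the only further algebraic obstruction comes from the periods of the volume form. This extends the Dubouloz--Finston theorem on homogeneous bundles over the once punctured plane. With two punctures or more, moduli appear: we exhibit biholomorphic affine threefolds whose isomorphy types are the points of $\mathbb{P}^1(\C)/\mathrm{GL}_2(\Z)$, and threefolds whose automorphism groups act on homology through the whole of $\mathrm{GL}_r(\Z)$.
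\end{abstract}

\maketitle

\section*{Introduction}

A threefold can be an $\A^1$-bundle over a surface in many unrelated ways. Over a base of nonnegative logarithmic Kodaira dimension this does not happen, since isomorphisms of total spaces then descend to the bases (see \cite[\S 1.2]{Dub}). The first really different case is the punctured plane $\A^2_*=\A^2\setminus\{(0,0)\}$, whose bundles include
\[
X_{m,n}=\{x^mv-y^nu=1\},\qquad m,n\geq 1,
\]
and in particular the affine $3$-sphere $X_{1,1}=\mathrm{SL}_2(\C)$.

The main theorem of Dubouloz and Finston \cite[Theorem 2.3]{DF} concerns the nontrivial bundles over $\A^2_*$ that are homogeneous for the scalar action of $\G_m$. It states that the degree is a complete invariant of their total spaces up to equivariant isomorphism. Thus $X_{m,n}$ depends only on $m+n$. Using the de Rham class of the volume form, they also proved that $X_{m,n}\not\simeq \mathrm{SL}_2(\C)$ when $m+n\geq3$. They left the abstract classification open, and \cite{Dub} raises the possibility that these exotic spheres are all isomorphic. Later Casals and Murphy \cite{CM} showed that the $X_{m,1}$, $m\geq 2$, are flexible Stein manifolds, hence Stein deformation equivalent to each other but not to $\mathrm{SL}_2(\C)$.

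Here we solve the classification problem without homogeneity, without equivariance, and for any number of punctures. Let $Z\subset\A^2$ be finite and let $X\to\A^2\setminus Z$ be an $\A^1$-bundle. The lattice $H_3(X,\Z)$ has a basis $(e_p)_{p\in Z}$ given by small spheres around the punctures. Up to a scalar, $X$ has a unique nowhere vanishing algebraic $3$-form, and integration defines a period homomorphism $\per_X:H_3(X,\Z)\to\C$. Call $p$ \emph{simple} if the bundle is isomorphic near $p$ to a translate of $\mathrm{SL}_2(\C)\to\A^2_*$. The basic examples are the hypersurfaces $\{fv-gu=1\}$ with $f,g\in\C[x,y]$ coprime. For these, the simple punctures are the transversal intersections of $\{f=0\}$ and $\{g=0\}$, and the periods are proportional to the Grothendieck residues of $dx\wedge dy/fg$.

\begin{thm*}
Let $X$ and $X'$ be affine total spaces of $\A^1$-bundles over complements of finite subsets of $\A^2$, and let $\varphi:H_3(X,\Z)\to H_3(X',\Z)$ be an isomorphism of groups.

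a) $\varphi$ is induced by a biholomorphism if and only if it maps the set $\{\pm e_p : p\text{ simple}\}$ onto the corresponding set for $X'$.

b) $\varphi$ is induced by an isomorphism of varieties if and only if, in addition, $\per_{X'}\circ\varphi=\lambda\per_X$ for some $\lambda\in\C^*$.
\end{thm*}

Theorem \ref{thm:main} below also covers the non-affine total spaces. With a single puncture the periods carry little information: three affine total spaces remain, and the $X_{m,n}$ with $m+n\geq3$ all coincide. With $r\geq2$ punctures there are continuous moduli. Moreover the basis $(e_p)$ is in general not intrinsic, so that the moduli must be divided by an arithmetic group. For instance, Example \ref{exa:elliptic} gives a family of biholomorphic hypersurfaces $Y_z\subset\A^4$, with isomorphic cylinders, such that for $z,z'$ in the upper half plane, $Y_z\simeq Y_{z'}$ exactly when the elliptic curves $\C/(\Z+z\Z)$ and $\C/(\Z+z'\Z)$ are isomorphic.

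The isomorphisms are built by elementary means, without the Danilov--Gizatullin Theorem on which \cite{DF} rests. We alternate automorphisms of the base with transformations of the fibers of $x:X\to\A^1$. For the latter, we view $X$ as a modification of $\A^3$ and lift automorphisms of the plane over $\C[x]/(x^m)$, a technique familiar from \cite{KZ,DMP}. The key new step is Proposition \ref{prop:slide}, which slides one puncture over another. The period obstruction refines \cite[Theorem 2.5]{DF}, and the use of exponentials to produce biholomorphisms comes from \cite[Example 2.7]{DF}. The holomorphic obstruction combines the theorem of Casals and Murphy with idempotents in symplectic cohomology, in the spirit of McLean \cite{McL}. Classes of Lagrangian spheres were used to distinguish boundary connected sums in \cite{EKS}.

The first section describes the bundles and their invariants. The second constructs the isomorphisms and proves the classification. The symplectic argument is placed in an appendix, where the results it quotes are stated.

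\section{Basic facts on $\A^1$-bundles over punctured planes}

\subsection{Local classes}

\begin{parn}\label{par:atlas}
Let $\mm=(x,y)\subset\C[x,y]$ and let
\[
H=\C[x^{\pm1},y^{\pm1}]/(\C[x^{\pm1},y]+\C[x,y^{\pm1}])
\]
be the second local cohomology module of $\C[x,y]$ at $\mm$. We identify it with the span of the monomials $x^{-i}y^{-j}$, $i,j\geq1$. The \emph{residue} $\res c$ of $c\in H$ is the coefficient of $x^{-1}y^{-1}$. We say that $c$ has \emph{type} $0$ if $c=0$, type $1$ if $c\in\C^*x^{-1}y^{-1}$, and type $2$ otherwise, that is, if $\mm c\neq0$.

Let $Z\subset\A^2$ be finite and $U=\A^2\setminus Z$. As $\mathrm{Pic}(U)=0$, every $\A^1$-bundle over $U$ underlies a $\G_a$-bundle. These are classified by $H^1(U,\mathcal{O})\simeq H^2_Z(\A^2,\mathcal{O})\simeq H^Z$, where at each $p=(\alpha,\beta)\in Z$ we use the coordinates $x-\alpha$, $y-\beta$. We call $c=(c_p)_{p\in Z}\in H^Z$ a \emph{datum}. The type and the residue of a puncture $p$ are those of $c_p$. The simple punctures are those of type $1$.

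The bundle $X(c)$ of class $c$ has the following atlas. Write $\tilde c_p$ for the rational function $c_p(x-\alpha,y-\beta)$. For $\alpha\in x(Z)$ put
\[
B_\alpha=\{\beta:(\alpha,\beta)\in Z\},\qquad c^\alpha=\sum_{x(p)=\alpha}\tilde c_p .
\]
Then $U$ is covered by $U_*=\{x\notin x(Z)\}$ and the sets $U_\alpha=\{x\notin x(Z)\setminus\{\alpha\},\ y\notin B_\alpha\}$. The bundle $X(c)$ has fiber coordinates $t$ over $U_*$ and $t_\alpha$ over $U_\alpha$, related by
\begin{equation}\label{eq:glue}
t=t_\alpha+c^\alpha .
\end{equation}
\end{parn}

\begin{parn}\label{par:affine}
If no puncture has type $0$, then $X(c)$ is affine. Indeed, it suffices to check that $X(c)\to\A^2$ is an affine morphism near each $p\in Z$. There it agrees with the nontrivial bundle of class $c_p$ over $\A^2\setminus\{p\}$, whose total space is affine by \cite[Proposition 1.2]{DF}. In general, forgetting the punctures of type $0$ gives a bundle with affine total space $\overline{X}(c)$, and $X(c)$ is the complement in $\overline{X}(c)$ of the fibers $\ell_p\simeq\A^1$ over these punctures. Since these have codimension two, $X(c)$ is affine only if there are none.
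\end{parn}

\begin{example}\label{exa:hyp}
Let $P,h\in\C[x]$ be coprime, with $P\neq0$. The hypersurface $\{yu-P(x)v=h(x)\}$ is a $\G_a$-bundle over the complement of $\{P=y=0\}$. The fiber coordinates $u/P$ and $v/y$ differ by $h/Py$. So the local class at $(\alpha,0)$ is $y^{-1}$ times the polar part of $h/P$ at $\alpha$. It has type $1$ if $\alpha$ is a simple root of $P$ and type $2$ otherwise, and its residue is that of $h\,dx/P$ at $\alpha$.
\end{example}

\subsection{Homology and periods}

\begin{parn}
The projection $X=X(c)\to U$ is a homotopy equivalence. Hence $X$ has the homotopy type of a wedge of $3$-spheres, and $\Lambda=H_3(X,\Z)$ has a basis $(e_p)_{p\in Z}$, where $e_p$ corresponds to the oriented boundary of a small ball around $p$. The form
\[
\omega=dx\wedge dy\wedge dt=dx\wedge dy\wedge dt_\alpha
\]
vanishes nowhere. Invertible regular functions on $X$ come from $U$ and so are constant. Thus every nowhere vanishing algebraic $3$-form is a scalar multiple of $\omega$. We normalize the period homomorphism by setting $\per_X(e_p)=\res c_p$, which is justified by the next lemma.

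Let $F\subset X$ be the union of the fibers $(\A^1\setminus B_\alpha)\times\A^1$ of $x$ over the points $\alpha\in x(Z)$. Then $H_1(F,\Z)$ has a basis $(\gamma_p)_{p\in Z}$, where $\gamma_{(\alpha,\beta)}$ is a small positive loop around $\beta$ in $\A^1\setminus B_\alpha$.
\end{parn}

\begin{lem}\label{lem:period}
Up to universal signs, $\int_{e_p}\omega=(2\pi i)^2\res c_p$, and the Gysin map $H_3(X,\Z)\to H_1(F,\Z)$ sends $e_p$ to $\gamma_p$. In particular this map is an isomorphism.
\end{lem}

\begin{proof}
Represent $e_p$ by the lift, through a $\mathcal{C}^\infty$ section of $X\to U$, of the boundary of a small bidisc $\Delta_1\times\Delta_2$ centered at $p=(\alpha,\beta)$. Over $\partial\Delta_1\times\Delta_2\subset U_*$ we have $\omega=d(t\,dx\wedge dy)$, and over $\Delta_1\times\partial\Delta_2\subset U_\alpha$ we have $\omega=d(t_\alpha\,dx\wedge dy)$. By Stokes' formula and \eqref{eq:glue}, the period is, up to sign, the integral of $c^\alpha dx\wedge dy$ over $\partial\Delta_1\times\partial\Delta_2$. This equals $(2\pi i)^2\res c_p$. The same cycle meets $F$ transversally along a lift of $\{\alpha\}\times\partial\Delta_2$.
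\end{proof}

\begin{defn}
Let $X=X(c)$ and $X'=X(c')$, and let $\Lambda_0\subset\Lambda$ and $\Lambda'_0\subset\Lambda'$ be spanned by the basis vectors of type $0$. An isomorphism $\varphi:\Lambda\to\Lambda'$ is \emph{admissible} if

(i) it maps $\{e_p: p\text{ of type }0\}$ onto the corresponding subset of $\Lambda'$, and

(ii) the induced map $\Lambda/\Lambda_0\to\Lambda'/\Lambda_0'$ sends $\{\pm e_p: p\text{ of type }1\}$ onto the corresponding subset of $\Lambda'/\Lambda'_0$.
\end{defn}

From now on the punctures are numbered $p_1,\dots,p_r$. This identifies $\Lambda$ with $\Z^r$ and defines a \emph{type function} $\tau:\{1,\dots,r\}\to\{0,1,2\}$. Let $G_\tau\subset\mathrm{GL}_r(\Z)$ be the group of admissible automorphisms.

\begin{lem}\label{lem:gen}
The group $G_\tau$ is generated by the permutations of the basis that preserve $\tau$, together with the following involutions, which fix $e_k$ for $k\neq i$:
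\begin{align*}
s_i&:e_i\mapsto-e_i, &&\text{where }\tau(i)\geq1,\\
s_{ij}&:e_i\mapsto-e_i-e_j, &&\text{where }j\neq i\text{ and either }\tau(j)<\tau(i)\text{ or }\tau(i)=\tau(j)=2 .
\end{align*}
\end{lem}

\begin{proof}
Order the basis by type. Then $G_\tau$ consists of the block triangular matrices whose diagonal blocks are a permutation matrix, a signed permutation matrix and an arbitrary invertible integer matrix. The product $s_{ij}s_i$ is the transvection $e_i\mapsto e_i+e_j$. The transvections with $\tau(j)<\tau(i)$ generate the subgroup with identity diagonal blocks. Those with $\tau(i)=\tau(j)=2$, together with the sign changes, generate the last diagonal block.
\end{proof}

\section{Isomorphy types of total spaces}

An isomorphism $X(c)\to X(c')$ will be called \emph{special} if it preserves the forms $\omega$, and \emph{marked} if it sends $e_i$ to $e_i'$ for every $i$. We write $c\sim c'$ if there is a special marked algebraic isomorphism. By Lemma \ref{lem:period}, corresponding punctures then have the same residues.

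\subsection{Base change by shears}

\begin{parn}
A \emph{shear} of an affine plane over a ring is an automorphism which adds to one coordinate a polynomial in the other. Let $T$ be the group generated by the shears of $\A^2$ fixing the origin. It contains $\mathrm{SL}_2(\C)$.

Let $\psi$ be an automorphism of $\A^2$ with Jacobian $1$. Transporting $X(c)$ by $\psi$ gives a $\G_a$-bundle $X(\psi_*c)$ with punctures $\psi(p_i)$, and $c\sim\psi_*c$. To compute it, put $\langle c_p,h\rangle=\res(hc)_p$ for $h\in\C[x,y]$. This linear form determines $c_p$: in coordinates centered at $p$, the coefficient of $x^{-i}y^{-j}$ is $\langle c_p,x^{i-1}y^{j-1}\rangle$. We have $\psi_*((h\circ\psi)c)=h\,\psi_*c$, so the invariance of residues gives
\begin{equation}\label{eq:push}
\langle(\psi_*c)_{\psi(p)},h\rangle=\langle c_p,h\circ\psi\rangle .
\end{equation}
In particular types are preserved, and for given $c_p$ the new local class depends only on a finite jet of $\psi$ at $p$. The case $Z=\{(0,0)\}$ defines an action of $T$ on $H$.
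\end{parn}

\begin{lem}\label{lem:move}
Among data for which $y$ is injective on $Z$, the $\sim$-class depends only on the list $(c_1,\dots,c_r)\in H^r$ of local classes and not on the positions of the punctures. It does not change if one entry $c_i$ is replaced by $\psi_*c_i$ with $\psi\in T$.
\end{lem}

\begin{proof}
By interpolation, there are shears $(x+b(y),y)$ for which $b$ has arbitrarily prescribed finite jets at the points $y(p_i)$. Choosing constant jets of high order, we can change the $x$-coordinates of the punctures at will without changing the $c_i$. In particular we can make $x$ injective on $Z$. By symmetry we can then change the $y$-coordinates at will, and finally the $x$-coordinates again. This proves the first assertion.

For the second, we may assume that $x$ and $y$ are both injective on $Z$ and that $\psi$ is a shear. Apply a shear of the same kind which agrees to high order with $\psi$ in the coordinates centered at $p_i$, and with the identity at the other punctures.
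\end{proof}

So $\sim$ induces an equivalence relation on lists. For $c,c'\in H$, we write $c\approx c'$ if replacing an entry $c$ by $c'$ never changes the $\sim$-class of a list. Thus $c\approx\psi_*c$ for $\psi\in T$.

\subsection{Transformations of the fibers of $x$}

\begin{parn}\label{par:graph}
Given a datum $c$, choose integers $m_\alpha\geq1$, $\alpha\in x(Z)$, such that $c^\alpha$ has a pole of order at most $m_\alpha$ along $x=\alpha$. Put
\[
P=\prod_\alpha(x-\alpha)^{m_\alpha},\qquad A_\alpha=\C[x]/(x-\alpha)^{m_\alpha},\qquad w=Pt=Pt_\alpha+Pc^\alpha .
\]
The function $w$ is regular on $X(c)$. The morphism $\mu=(x,y,w):X(c)\to\A^3$ is an isomorphism over $\{P\neq0\}$, and $\omega=P^{-1}dx\wedge dy\wedge dw$.

For a nonempty finite set $B\subset\C$, let $A_\alpha[y]_B$ be the ring obtained from $A_\alpha[y]$ by inverting the $y-\beta$, $\beta\in B$. By a \emph{graph} we mean a locally closed subscheme of $\Spec A_\alpha[y,w]$ of the form
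\[
\{w=R(y)\}\subset\Spec A_\alpha[y]_B[w],\qquad R\in A_\alpha[y]_B .
\]
Let $\Gamma_\alpha(c)$ be the graph with $B=B_\alpha$ and $R=Pc^\alpha$. Then $\mu$ maps the subscheme $\{(x-\alpha)^{m_\alpha}=0\}$ of $X(c)$ into $\Gamma_\alpha(c)$.

Conversely, any graph determines punctures $(\alpha,\beta)$, $\beta\in B$, and local classes at them. Namely, write $R$ as a polynomial in $y$ plus a sum of terms $a_{\beta,j}(x)(y-\beta)^{-j}$ with $j\geq 1$. Discard the polynomial, and replace each $a_{\beta,j}$ by the polar part of $a_{\beta,j}/P$ at $\alpha$. The graph of the resulting datum differs from the given one by a shear $(y,w+a(y))$.
\end{parn}

\begin{lem}\label{lem:lift}
Let $\theta$ be a composition of shears of $\Spec A_\alpha[y,w]$ which maps $\Gamma_\alpha(c)$ onto a graph $\Gamma'$. Let $c'$ be obtained from $c$ by replacing the punctures and local classes on the line $x=\alpha$ with those determined by $\Gamma'$. Then there is a special isomorphism $X(c)\to X(c')$ commuting with $x$. On the fiber over $\alpha$ it covers $\theta:\Gamma_\alpha(c)_{\mathrm{red}}\to\Gamma'_{\mathrm{red}}$, and on the other components of $F$ it preserves $y$.
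\end{lem}

\begin{proof}
We use the same polynomial $P$ for $c'$. After composing $\theta$ with a shear preserving $y$, we have $\Gamma'=\Gamma_\alpha(c')$. By the Chinese Remainder Theorem, each shear in $\theta$ lifts to a shear over $\C[x]$ which is the identity over $A_{\delta}$ for all $\delta\in x(Z)\setminus\{\alpha\}$. Their composition is an automorphism $\Theta$ of $\A^3$ with Jacobian $1$, commuting with $x$, which maps $\Gamma_\delta(c)$ onto $\Gamma_\delta(c')$ for every $\delta\in x(Z)$.

The birational map $f=\mu'^{-1}\Theta\mu$ is regular on $\{P\neq0\}$. Write $\Theta\mu=(x,y',w')$. This morphism maps $\{(x-\delta)^{m_\delta}=0\}$ into $\Gamma_\delta(c')$. So on a neighborhood of the fiber over $\delta$, the function $y'$ avoids $B'_\delta$ and $w'-(Pc'^{\delta})(x,y')$ is divisible by $P$. The quotient is $f^*t'_\delta$, and hence $f$ is regular there. The same argument applies to $f^{-1}$. The formula for $\omega$ in \ref{par:graph} shows that $f$ is special.
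\end{proof}

By Lemma \ref{lem:period}, the action of this isomorphism on $H_3$ can be read from the action of $\theta$ on loops in $\Gamma_\alpha(c)_{\mathrm{red}}\simeq\A^1\setminus B_\alpha$. We apply the lemma twice. Both times we use the fact that a morphism of flat affine $A_\alpha$-schemes is an isomorphism if it is one modulo the nilpotent element $x-\alpha$.

\begin{lem}\label{lem:straight}
Let $c\in H$ satisfy $x^{m-1}c=ax^{-1}y^{-1}$ with $m\geq1$ and $a\neq0$. Then $c\approx g(x)y^{-1}$ for some $g\in x^{-1}\C[x^{-1}]$ with leading term $ax^{-m}$.
\end{lem}

\begin{proof}
Given a list containing $c$, place the corresponding puncture at the origin and no other on the line $x=0$, with $y$ injective on $Z$. Take $m_0=m$. Then $\Gamma_0$ is the graph of some $R\in A_0[y^{\pm1}]$ with $R\equiv a_0/y \bmod x$, where $a_0=a\cdot(P/x^m)(0)\neq0$.

Suppose that for some $k$ with $1\leq k<m$ we have
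\[
R\equiv h(x)y^{-1}+x^k\rho(y)\mod x^{k+1},\qquad h(0)=a_0,\quad\rho\in\C[y^{\pm1}].
\]
Write $\rho=\rho_+(y)+\nu y^{-1}+y^{-2}\rho_-(y^{-1})$ with polynomials $\rho_\pm$ and $\nu\in\C$. The term $\nu x^ky^{-1}$ can be absorbed in $h$, and the shear $w\mapsto w-x^k\rho_+(y)$ removes $\rho_+$. Next apply a shear $y\mapsto y+x^kb(w)$. The image is again a graph with $B=\{0\}$, because $y\mapsto y+x^kb(R(y))$ is an automorphism of $\Spec A_0[y^{\pm1}]$. Modulo $x^{k+1}$, the new function is
\[
R\bigl(y-x^kb(a_0/y)\bigr)\equiv R(y)+x^ka_0y^{-2}b(a_0/y).
\]
So the choice $b(w)=-a_0^{-1}\rho_-(w/a_0)$ removes $\rho_-$.

By induction on $k$ we reach a graph $w=h(x)/y$ with $h(0)=a_0$. It determines the class $g(x)y^{-1}$, where $g$ is the polar part of $h/P$ at $0$. All the shears used are the identity modulo $x$, so the isomorphism given by Lemma \ref{lem:lift} is marked.
\end{proof}

\begin{prop}\label{prop:marked}
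If corresponding punctures of two data $c$ and $c'$ have the same types and the same residues, then $c\sim c'$.
\end{prop}

\begin{proof}
After a general base change in $\mathrm{SL}_2(\C)$, the function $y$ is injective on both sets of punctures. A class of type $0$ or $1$ is determined by its residue. By Lemma \ref{lem:move}, it therefore suffices to prove that every $c\in H$ of type $2$ satisfies
\begin{equation}\label{eq:normal}
c\approx x^{-2}y^{-1}+(\res c)\,x^{-1}y^{-1}.
\end{equation}

Let $m\geq2$ be minimal with $\mm^mc=0$. Binary forms of degree $m-1$ are spanned by powers of linear forms, so some linear form $l$ satisfies $l^{m-1}c\neq0$. Acting by $\mathrm{SL}_2(\C)$, we may assume that $l=x$. Then $x^{m-1}c$ is nonzero and killed by $\mm$, so it equals $ax^{-1}y^{-1}$ with $a\neq0$. Lemma \ref{lem:straight} gives $c\approx g(x)y^{-1}$, where $g$ has leading term $ax^{-m}$. By \eqref{eq:push}, the map $(x,y)\mapsto(-y,x)$ transforms this class into $g(y)x^{-1}$.

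Now apply $\psi=(x+a^{-1}y^{m-1},y)\in T$. By \eqref{eq:push}, the coefficient of $x^{-i}y^{-j}$ in $\psi_*(g(y)x^{-1})$ is
\[
\operatorname{Res}_{y=0}\ g(y)\,(a^{-1}y^{m-1})^{i-1}y^{j-1}\,dy .
\]
For $i=2$ this is $1$ if $j=1$ and $0$ otherwise. For $i\geq3$ it vanishes, as $2(m-1)\geq m$. Hence
\[
c\approx x^{-2}y^{-1}+g(y)x^{-1}.
\]
This class satisfies the hypothesis of Lemma \ref{lem:straight} with $m=2$ and $a=1$. So $c\approx(x^{-2}+a'x^{-1})y^{-1}$ for some $a'\in\C$, and $a'=\res c$ by the invariance of residues.
\end{proof}

The isomorphisms obtained so far respect the basis $(e_i)$. To change it, we put two punctures on the same vertical line and exchange the two projections of a hyperbola.

\begin{prop}\label{prop:slide}
Let $c$ be a datum with type function $\tau$, and let $s$ be one of the involutions $s_i$, $s_{ij}$ of Lemma \ref{lem:gen}. Then there are a datum $c'$ with type function $\tau$ and a special isomorphism $X(c)\to X(c')$ inducing $s$ on $\Z^r$.
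\end{prop}

\begin{proof}
Consider $s=s_{ij}$ and put $m=\tau(i)\in\{1,2\}$. By Proposition \ref{prop:marked} we may assume that:
\begin{itemize}
\item $p_i=(0,0)$ and $p_j=(0,1)$ are the only punctures on the line $x=0$;
\item $c_i=g_i(x)y^{-1}$, where $g_i$ is a polar part of order exactly $m$;
\item $c_j=g_j(y)x^{-1}$, where $g_j$ is a polar part of order exactly $\tau(j)$.
\end{itemize}
Here order $0$ means $g_j=0$, which is always the case if $m=1$. Take $m_0=m$, so that $x^2=0$ in $A_0$. Then $\Gamma_0(c)$ is the graph with $B=\{0,1\}$ and
\[
w=\frac{h(x)}{y}+xK(y),
\]
where $a=h(0)\neq0$ and $K(y)$ is $g_j(y-1)$ multiplied by a nonzero constant.

Apply $\theta(y,w)=(y',w')=(w,-y)$, which is a product of three linear shears. Modulo $x$, the function $y'$ restricts on $\Gamma_0(c)$ to the isomorphism
\begin{equation}\label{eq:inv}
\A^1\setminus\{0,1\}\longrightarrow\A^1\setminus\{0,a\},\qquad y\mapsto a/y .
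\end{equation}
So $y'$ maps $\Gamma_0(c)$ isomorphically onto $\Spec A_0[y']_{\{0,a\}}$, and $\theta(\Gamma_0(c))$ is a graph with $B=\{0,a\}$. Solving $y=h/(y'-xK(y))$ with $x^2=0$ gives its equation:
\[
w'=-\frac{h(x)}{y'}-\frac{ax}{y'^2}\,K\Bigl(\frac{a}{y'}\Bigr).
\]

Let $c'$ be the datum given by Lemma \ref{lem:lift}, with $p_i'=(0,0)$, $p_j'=(0,a)$ and $p'_k=p_k$ otherwise. The right hand side is $-a/y'$ modulo $x$, so $x^{m-1}c_i'$ is a nonzero multiple of $x^{-1}y^{-1}$. Thus $p_i'$ has type $m$. At $y'=a$ the first term is regular, and the second is $x$ times a function with a pole of order exactly $\tau(j)$. So $c_j'$ is $x^{-1}$ times a polar part in $y$ of order $\tau(j)$, and $p_j'$ has type $\tau(j)$.

Finally, \eqref{eq:inv} sends $\gamma_j$ to $\gamma_j'$, and sends $\gamma_i$ to a large negatively oriented circle, whose class is $-\gamma_i'-\gamma_j'$. By Lemma \ref{lem:period}, the isomorphism induces $s_{ij}$. For $s=s_i$, the same argument applies with $p_i$ alone on the line $x=0$, $B=\{0\}$ and $K=0$.
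\end{proof}

\subsection{The classification}

In the holomorphic category the residues can be changed as well.

\begin{prop}\label{prop:hol}
If $c$ and $c'$ have the same type function, then there is a marked biholomorphism $X(c)\to X(c')$.
\end{prop}

\begin{proof}
For each $i$ there is a polynomial $h_i$ with $h_i(p_i)\neq0$ and $\langle c_i,h_i\rangle=\res c_i'$. For types $0$ and $1$, a constant will do. For type $2$, the form $\langle c_i,\cdot\rangle$ is nonzero on the maximal ideal of $p_i$, so we can even take $h_i(p_i)=1$. Choose a polynomial $q$ agreeing to high order at each $p_i$ with a branch of $\log h_i$, and let $\eta=\exp q$. It acts on local classes through its Taylor expansions. The datum $\eta c$ has the same types and residues as $c'$. By Proposition \ref{prop:marked}, it is enough to construct a biholomorphism $X(c)\to X(\eta c)$ over $U$.

For $p=(\alpha,\beta)\in Z$, expansion in powers of $x-\alpha$ and $y-\beta$ gives
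\[
\eta\,\tilde c_p=\widetilde{(\eta c)}_p+D_p+E_p,
\]
with $D_p$ holomorphic on $\{x\neq\alpha\}$ and $E_p$ holomorphic on $\{y\neq\beta\}$. Define the map over $U_*$ by $t'=\eta t-\sum_pD_p$. By \eqref{eq:glue}, over $U_\alpha$ it reads
\[
t'_\alpha=\eta t_\alpha+\sum_{x(p)=\alpha}E_p-\sum_{x(p)\neq\alpha}D_p .
\]
All terms are holomorphic there and $\eta$ has no zeros, so the map is a biholomorphism.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ and $X'$ be total spaces of $\A^1$-bundles over complements of finite subsets of $\A^2$, and let $\varphi:H_3(X,\Z)\to H_3(X',\Z)$ be an isomorphism.

a) $\varphi$ is induced by a biholomorphism $X\to X'$ if and only if it is admissible.

b) $\varphi$ is induced by an isomorphism of varieties if and only if it is admissible and $\per_{X'}\circ\varphi=\lambda\per_X$ for some $\lambda\in\C^*$.
\end{thm}

\begin{proof}
Write $X=X(c)$ and $X'=X(c')$. Let $f:X\to X'$ be a biholomorphism. By \ref{par:affine} and Hartogs' Theorem, $f$ and $f^{-1}$ extend to mutually inverse holomorphic maps between the affine varieties $\overline{X}(c)$ and $\overline{X}(c')$. The extension maps the lines $\ell_p$ onto the lines $\ell_{p'}$. For $p$ of type $0$, the class $e_p$ is the oriented boundary of a small complex $2$-ball transverse to $\ell_p$. So $f_*$ satisfies (i). Since $\Lambda/\Lambda_0=H_3(\overline{X}(c),\Z)$, condition (ii) follows from Theorem \ref{thm:lag} in the Appendix. If $f$ is algebraic, then $f^*\omega'=\lambda\omega$ for some $\lambda\in\C^*$, and Lemma \ref{lem:period} gives the condition on periods.

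Conversely, let $\varphi$ be admissible. Then $X$ and $X'$ have equally many punctures of each type. Number them so that both have the same type function $\tau$. Then $\varphi\in G_\tau$ is a product of the generators of Lemma \ref{lem:gen}. We realize the factors one after another: the permutations by renumbering the punctures, and the involutions by Proposition \ref{prop:slide}. This gives a datum $c''$ with type function $\tau$ and a special isomorphism $X\to X''=X(c'')$ inducing $\varphi$ on $\Z^r$. Composing it with the marked biholomorphism $X''\to X'$ of Proposition \ref{prop:hol} proves a).

Since $X\to X''$ is special, $\per_{X''}\circ\varphi=\per_X$. Under the hypothesis of b), the data $\lambda c''$ and $c'$ therefore have the same residues. Multiplying the fiber coordinates by $\lambda$ gives a marked isomorphism $X''\to X(\lambda c'')$, and Proposition \ref{prop:marked} gives a marked isomorphism $X(\lambda c'')\to X'$.
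\end{proof}

\subsection{Moduli and automorphisms}

Writing admissible maps as matrices, we obtain the following explicit form of the classification.

\begin{cor}\label{cor:moduli}
An affine total space is determined as a complex manifold by the numbers $k$ and $n$ of its punctures of types $1$ and $2$, and these numbers are holomorphic invariants. For fixed $(k,n)$, every vector $(a,b)\in(\C^*)^k\times\C^n$ occurs as the vector of residues. The varieties with residues $(a,b)$ and $(a',b')$ are isomorphic if and only if
\[
a'=\lambda S_1a,\qquad b'=\lambda(S_2b+S_3a)
\]
for some $\lambda\in\C^*$, some signed permutation matrix $S_1$, some $S_2\in\mathrm{GL}_n(\Z)$ and some integer $n\times k$ matrix $S_3$. \qed
\end{cor}

\begin{example}
For one puncture, Corollary \ref{cor:moduli} leaves three affine varieties:
\[
\mathrm{SL}_2(\C),\qquad\{yu-x^2v=1\},\qquad\{yu-x^2v=1+x\}.
\]
The last two are biholomorphic to each other and not to the first. A nonzero homogeneous class of degree $-d\leq-3$ has type $2$ and residue $0$, so it gives the second variety. Thus the degrees $-d\leq-3$ in \cite[Theorem 2.3]{DF} correspond to pairwise non-conjugate $\G_m$-actions on a single exotic sphere.
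\end{example}

\begin{example}\label{exa:elliptic}
For $z\in\C$ let
\[
Y_z=\bigl\{yu-x^2(x-1)^2v=(1+x)(x-1)^2+\bigl(1+z(x-1)\bigr)x^2\bigr\}\subset\A^4 .
\]
By Example \ref{exa:hyp} there are two punctures, both of type $2$, with residues $1$ and $z$. So the $Y_z$ are all biholomorphic. Their cylinders are isomorphic, since the fiber product of $Y_z$ and $Y_{z'}$ over the common base is a trivial $\G_a$-bundle over each of these affine varieties. On the other hand, $Y_z\simeq Y_{z'}$ if and only if $z$ and $z'$ lie in the same orbit of $\mathrm{GL}_2(\Z)$ on $\mathbb{P}^1(\C)$. In particular each isomorphy class in this algebraic family is a countably infinite, hence non-constructible, subset of the parameter line.
\end{example}

\begin{example}
Taking $X'=X$ in Theorem \ref{thm:main}, the image of $\mathrm{Aut}(X)$ in $\mathrm{GL}_r(\Z)$ is the group of all $\varphi\in G_\tau$ with $\per_X\circ\varphi\in\C^*\per_X$. The hypersurface
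\[
\Bigl\{yu-v\prod_{i=1}^r(x-i)^2=\sum_{i=1}^r\prod_{j\neq i}(x-j)^2\Bigr\}
\]
has $r$ punctures of type $2$, all with residue $0$. Its automorphism group therefore surjects onto $\mathrm{GL}_r(\Z)$.
\end{example}

\section{Appendix: Lagrangian spheres}

It remains to prove the following result. From Section 2 we use only Proposition \ref{prop:hol}.

\begin{thm}\label{thm:lag}
If $X=X(c)$ is affine, then the subset $\{\pm e_p: p\text{ of type }1\}$ of $H_3(X,\Z)$ depends only on the complex manifold $X$.
\end{thm}

\subsection{Recollection on symplectic cohomology}

Let $M$ be a Stein threefold. Call $\Phi:M\to\mathbb{R}$ \emph{tame} if it is smooth, exhausting and strictly plurisubharmonic, with a bounded set of critical values. If $C$ exceeds all critical values, then $W=\{\Phi\leq C\}$ with the form $-d^c\Phi$ is a Liouville domain and a deformation retract of $M$. We call it a \emph{domain of $M$}. An embedding of Liouville domains of the same dimension is \emph{exact} if it preserves the Liouville forms up to a positive constant factor and an exact form. We use the following known results. All domains to which we apply them have $H^1=H^2=0$ with integer coefficients, so gradings are canonical.

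\smallskip
(S1) The completions of two domains of $M$ are exact symplectomorphic, by a map inducing the identity of $H_*(M,\Z)$ (\cite{EG}, \cite[Propositions 11.8 and 11.22]{CE}). Using the negative Liouville flow, each domain therefore embeds exactly in the interior of the other, compatibly with homology. In particular the set $\mathcal{L}(M)\subset H_3(M,\Z)$ of classes of oriented Lagrangian $3$-spheres in the interior of a domain depends only on $M$.

(S2) The symplectic cohomology $SH^*(W)$ with rational coefficients is a graded unital algebra, possibly zero, with a graded map $\kappa:H^*(W,\Q)\to SH^*(W)$. It takes disjoint unions to products. An exact embedding $V\to W$ induces a graded unital algebra homomorphism $SH^*(W)\to SH^*(V)$, compatible through $\kappa$ with restriction in ordinary cohomology \cite{Vit,McL,Rit}.

(S3) This homomorphism is an isomorphism if $W$ is obtained from $V$ by attaching subcritical Weinstein handles \cite{Cie,McL,CO}.

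(S4) For a disc cotangent bundle $D^*S^3$, one has $SH^*(D^*S^3)\simeq H_{3-*}(LS^3,\Q)$, where $LS^3$ is the free loop space, and $\kappa$ corresponds to the inclusion of constant loops \cite{Vit,Abo}. Since $LS^3\simeq S^3\times\Omega S^3$, it follows that $SH^0(D^*S^3)=\Q$ and that $\kappa$ is injective.

(S5) The Stein manifold $\{xy^2+z_1^2+z_2^2=1\}$ is flexible \cite[Theorem 1.1]{CM}, and flexible Weinstein domains have zero symplectic cohomology \cite[\S3]{MS}. By (S1) and the unitality in (S2), every domain of this manifold has $SH^*=0$.

\subsection{A boundary connected sum decomposition}

For $m=1,2$ let $M_m=\{yu-\xi^mv=1\}\subset\C^4$. Thus $M_1$ is the affine quadric and $M_2$ is isomorphic to the manifold in (S5). Put $N=1+|y|^2+|u|^2$. Fix a smooth function $\chi:\C\to[0,1]$ equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$, and define on $M_m$
\[
\Psi_m=\chi(\xi)\log\bigl(1+|v|^2/N^2\bigr),\qquad\Phi_m=|\xi|^2+\log N+\varepsilon\Psi_m .
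\]

\begin{lem}\label{lem:tame}
For small $\varepsilon>0$, the function $\Phi_m$ is tame.
\end{lem}

\begin{proof}
The three terms are nonnegative, so $\xi,y,u$ are bounded on each sublevel set. Then $v$ is bounded too, by the equation where $|\xi|\geq1$ and by the third term where $|\xi|\leq1$. Hence $\Phi_m$ is exhausting.

On $\{|\xi|<1\}$ we have
\[
\Phi_m=|\xi|^2+(1-2\varepsilon)\log N+\varepsilon\log(N^2+|v|^2).
\]
Here $N^2+|v|^2=1+\|j(y,u,v)\|^2$ for the embedding $j=(\sqrt2y,\sqrt2u,v,y^2,u^2,\sqrt2yu)$. So $\Phi_m$ is strictly plurisubharmonic there if $\varepsilon<1/2$. Its differential has real rational coefficients, so its critical set in this region is semialgebraic and gives finitely many critical values.

On $\{|\xi|\geq1\}$ we use the coordinates $(\xi,y,u)$. The function $|v|^2/N^2=|\xi|^{-2m}|yu-1|^2/N^2$ extends smoothly from $(y,u)\in\C^2$ to $\mathbb{P}^2$. So $\Psi_m$ extends smoothly to the compact set $\{1\leq|\xi|\leq2\}\times\mathbb{P}^2$, on which $i\partial\bar\partial(|\xi|^2+\log N)$ extends to a K\"ahler form. Also $\Psi_m=0$ for $|\xi|\geq2$. Hence for small $\varepsilon$, on all of $\{|\xi|\geq1\}$, the function $\Phi_m$ is strictly plurisubharmonic and $\partial\Phi_m/\partial\xi=\bar\xi+\varepsilon\,\partial\Psi_m/\partial\xi$ does not vanish.
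\end{proof}

\begin{lem}\label{lem:sum}
Let $m_1,\dots,m_r\in\{1,2\}$, $P=\prod_{i=1}^r(x-i)^{m_i}$ and $X=\{yu-P(x)v=1\}$. Then $X$ has a domain $W$ obtained by attaching Weinstein $1$-handles to a disjoint union $W_1\sqcup\dots\sqcup W_r$, where $W_i$ is a domain of $M_{m_i}$. The inclusion maps $H_3(W_i,\Z)$ isomorphically onto $\Z e_i$.
\end{lem}

\begin{proof}
Choose $C>4$ larger than all critical values of $\Phi_1$ and $\Phi_2$, and choose $\rho>\sqrt C$. By Rolle's Theorem, $\prod(x-i)$ has $r-1$ simple critical points $z_k$, none of which is a root. Let $Q$ be a constant multiple of this polynomial with $|Q(z_k)|>\rho$ for all $k$. Then $\{|Q|<\rho\}$ is a disjoint union of open sets $D_i\ni i$, each mapped biholomorphically by $Q$ onto $\{|\xi|<\rho\}$. The map
\[
(x,y,u,v)\mapsto(Q(x),\,y,\,u,\,vP/Q^{m_i})
\]
identifies $x^{-1}(D_i)\subset X$ with $M_{m_i}\cap\{|\xi|<\rho\}$.

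The function $|Q|^2$ is strictly subharmonic except at the $z_k$. These are its only critical points outside the $D_i$, and they are nondegenerate saddles. Let $\chi_k\geq0$ be a cutoff function equal to $1$ near $z_k$, with small support contained in $\{|Q|>\rho\}$. For small $\delta>0$, the function
\[
\sigma=|Q|^2+\delta\sum_k\chi_k(x)|x-z_k|^2
\]
is strictly subharmonic everywhere. Its critical points outside the $D_i$ are still the $z_k$, nondegenerate of index $1$.

Define $\Phi$ on $X$ to be $\Phi_{m_i}$ over $D_i$, and $\sigma(x)+\log N$ over $\{|Q|>2\}$, where $(x,y,u)$ are coordinates. The definitions agree on the overlaps, and $\Phi$ is exhausting and strictly plurisubharmonic. Over the complement of the $D_i$ we have $\Phi\geq\rho^2>C$, and likewise $\Phi_m>C$ where $|\xi|\geq\rho$. So $\{\Phi\leq C\}$ is the disjoint union of the domains $W_i=\{\Phi_{m_i}\leq C\}$. The critical points of $\Phi$ above the level $C$ are the points $(x,y,u)=(z_k,0,0)$, which are nondegenerate of index $1$. Thus $\Phi$ is tame, and a large sublevel set $W$ has the required form.

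Finally, both $W_i$ and $M_{m_i}\cap\{|\xi|<\rho\}$ include into $M_{m_i}$ as homotopy equivalences, and the third homology group of the latter is generated by $e_i$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lag}]
We show that the set in question consists of the primitive elements of $\mathcal{L}(X)$. There is nothing to prove if $r=0$. By Proposition \ref{prop:hol} and Example \ref{exa:hyp}, we may assume that $X$ is as in Lemma \ref{lem:sum}, with $m_i=\tau(i)$.

The real sphere in $M_1\simeq\{z_1^2+\dots+z_4^2=1\}$ generates $H_3$ and is Lagrangian for the tame function $\sum|z_k|^2$. By (S1), each $W_i$ with $m_i=1$ therefore contains a Lagrangian sphere generating $H_3(W_i,\Z)$. Hence $\pm e_i\in\mathcal{L}(X)$ whenever $\tau(i)=1$.

Conversely, let $S$ be a Lagrangian sphere in the interior of $W$. A Weinstein neighborhood $D^*S$ embeds exactly in $W$, because $H^1(S,\mathbb{R})=0$. By (S2) and (S3) we get a graded unital homomorphism
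\[
\pi:\prod_{i=1}^rSH^*(W_i)\simeq SH^*(W)\longrightarrow SH^*(D^*S).
\]
The units of the factors are orthogonal idempotents of degree $0$ with sum $1$. As $SH^0(D^*S)=\Q$, exactly one of them, say the $i$-th, is mapped to $1$, and the others are mapped to $0$. So $\pi$ factors through the projection to $SH^*(W_i)$. In particular $SH^*(W_i)\neq0$, and (S5) forces $\tau(i)=1$.

Let $a\in H^3(W,\Q)$ vanish on $e_i$. Then $a|_{W_i}=0$, so the $i$-th component of $\kappa(a)$ is zero. Hence $\kappa(a|_{D^*S})=\pi(\kappa(a))=0$, and (S4) gives $a|_S=0$. Since this holds for every such $a$, the class of $S$ lies in $\Z e_i$. If it is primitive, it equals $\pm e_i$.
\end{proof}

\end{document}
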